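\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{bm}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Hessians of smooth hypersurfaces}
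\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hessian of a nonsingular complex form of degree $d\geq 3$ in $n$ variables. When $d\geq n$, that is when the form defines a hypersurface which is not Fano, we prove that the Hessian is semistable in the sense of geometric invariant theory. When $d>n$ it is stable, unless the form is a sum of two forms in disjoint sets of variables. For all $d$ and $n$ we also find the largest multiplicity that the Hessian can have along a subvariety of given codimension. We reduce the problem of stability to an inequality between three norms on a vector space over a valued field. This is proved by differentiating repeatedly in the directions in which the Hessian matrix is small.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}\label{sec:main}

Let $f(\vec{x})$ be a form of degree $d\geq 3$ in $n\geq 2$ variables, with complex coefficients. Throughout the paper $f$ is \emph{nonsingular}, meaning that its gradient $\nabla f$ vanishes only at the origin. Its \emph{Hessian} is the form
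\[
h_f(\vec{x})=\det\Bigl(\frac{\partial^2 f(\vec{x})}{\partial x_i\,\partial x_j}\Bigr)_{1\leq i,j\leq n}
\]
of degree $n(d-2)$. A form is \emph{semistable} if the closure of its $\SL_n(\bbC)$-orbit does not contain zero, or equivalently if some homogeneous invariant of positive degree does not vanish at it. It is \emph{stable} if its orbit is closed and its stabiliser is finite. The following is classical.

\begin{theorem}\label{thm:classical}
The form $f$ is stable, and $h_f$ is not identically zero.
\end{theorem}

The first assertion is Proposition~4.2 of~\cite{GIT}. The second holds because $\nabla f\colon\bbC^n\to\bbC^n$ is a finite morphism, and so has invertible differential at a general point.

The map $f\mapsto h_f$ commutes with the action of $\SL_n(\bbC)$. One therefore asks whether it is defined everywhere on the moduli space of smooth hypersurfaces, or in older language, whether the Hessian of a nonsingular form can be a nullform. We answer this for all hypersurfaces which are not Fano. Call $f$ a \emph{direct sum} if, after a linear change of variables, it equals $f_1(x_1,\dotsc,x_m)+f_2(x_{m+1},\dotsc,x_n)$ with $0<m<n$. In \S\ref{sec:reduction} we deduce:

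\begin{theorem}\label{thm:main}
If $d\geq n$ then $h_f$ is semistable. If $d>n$ then $h_f$ is stable if and only if $f$ is not a direct sum.
\end{theorem}

For example, a smooth plane curve of degree at least 4 has a stable Hessian unless it can be written as $x_1^d+f_2(x_2,x_3)=0$.

\begin{corollary}\label{cor:consequences}
Suppose that $d\geq n$.
\begin{enumerate}[(i)]
\item The Hessian induces a morphism from the moduli space of smooth hypersurfaces of degree $d$ in $\bbP^{n-1}$ to the GIT quotient parametrising hypersurfaces of degree $n(d-2)$.
\item Every convex body $\Omega\subset\bbR^n$ satisfies $\sup_{\Omega}\abs{h_f}\gg_f (\vol\Omega)^{d-2}$.
\item If $d>n$, the following are equivalent: $f$ is a direct sum; in some system of coordinates $h_f$ is a product of two nonconstant forms in disjoint sets of variables; infinitely many projective transformations fix $h_f$ up to a scalar.
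\end{enumerate}
\end{corollary}

Our second result needs no relation between $d$ and $n$. It is proved in \S\ref{sec:multiplicities}.

\begin{theorem}\label{thm:mult}
Let $Z\subset\bbP^{n-1}$ be an irreducible subvariety of codimension $a$. The multiplicity of $h_f$ at a general point of $Z$ satisfies
\begin{equation}\label{eqn:mult}
\mult_Z h_f\leq (d-2)a.
\end{equation}
\end{theorem}

The Fermat form and a coordinate subspace give equality in \eqref{eqn:mult}, for every $d$, $n$ and $a$.

We do not know whether the condition $d\geq n$ can be removed from Theorem~\ref{thm:main}. It is not needed for semistability when $d=3$, see \S\ref{sec:multiplicities}, but we leave the range $4\leq d<n$ open. Nor do we decide the stronger question of whether the hypersurface $h_f=0$ always has log canonical threshold at least $1/(d-2)$.

\subsection{Related work}\label{sec:related}

We start with small values of $n$ and $d$. If $n=2$ then $h_f$ cuts out the ramification divisor of a self-map of $\bbP^1$ of degree $d-1$. Its roots have multiplicity at most $d-2$, so it is semistable. The Hessian of a smooth plane cubic is classically known to be either a smooth cubic or a triangle. For cubic forms in at most six variables, Bricalli, Favale and Pirola~\cite{BFP} show that the Hessian hypersurface is irreducible and normal precisely when $f$ is not a direct sum.

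In arbitrary degree and dimension, Ciliberto and Ottaviani~\cite{CO} study the map $f\mapsto h_f$ as a rational map between projective spaces. The closest result known to us which holds for every nonsingular $f$ is that of Bricalli~\cite{Bricalli}, who proves that the hypersurface $h_f=0$ is never a cone. This says that the multiplicity at a point is less than $n(d-2)$, and Theorem~\ref{thm:mult} lowers the bound to its optimal value $(n-1)(d-2)$.

The corresponding question for the \emph{associated form} of $f$, a contravariant of the same degree as $h_f$, was raised by Alper and Isaev. Fedorchuk~\cite{Fedorchuk} proved that this form is always semistable, by studying the Hilbert points of the Milnor algebra.

The finiteness of $\nabla f$ is not enough for Theorem~\ref{thm:main}. The three cubics
\[
x^3+z^3,\qquad z(x^2+y^2),\qquad 3x^2y+2y^3
\]
have no nontrivial common zero, and their Jacobian determinant is
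\[
9x^2\bigl(2xz^3-(x^2+y^2)(x^2+2y^2)\bigr).
\]
If $x,y,z$ have weights $4,1,0$ then every monomial here has weight at least $12$, which exceeds $2(4+1+0)$. By the criterion recalled in \S\ref{sec:reduction}, this Jacobian is not semistable. So the symmetry of the Hessian matrix must enter the proof.

\subsection{Reduction to an inequality for weights}\label{sec:reduction}

\begin{definition}\label{def:ord}
Let $\vec{w}\in\bbZ^n$ and let $p$ be a nonzero polynomial. We write $\ord_{\vec{w}}p$ for the least value of $\alpha_1w_1+\dotsb+\alpha_nw_n$ as $x_1^{\alpha_1}\dotsm x_n^{\alpha_n}$ runs over the monomials occurring in $p$.
\end{definition}

The Hilbert--Mumford criterion~\cite[Theorem~2.1]{GIT} states that a nonzero form $h$ of degree $n(d-2)$ is semistable if and only if
\[
\ord_{\vec{w}}h\leq (d-2)(w_1+\dotsb+w_n)
\]
for all $\vec{w}$ and in all systems of linear coordinates. It is stable if and only if, in addition, the inequality is strict whenever the $w_i$ are not all equal. Adding a constant to all the $w_i$ changes both sides by the same amount. Thus it is enough to establish the next result, whose proof is completed in \S\ref{sec:splitting}.

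\begin{proposition}\label{prop:weights}
Let $\vec{w}\in\bbZ^n$ satisfy $\min_i w_i=0$. If $d\geq n$ then
\begin{equation}\label{eqn:weights}
\ord_{\vec{w}}h_f\leq (d-2)(w_1+\dotsb+w_n).
\end{equation}
If $d>n$, and equality holds in \eqref{eqn:weights} for some such $\vec{w}\neq\vec{0}$, then $f$ is a direct sum.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear change of variables preserves nonsingularity, and transforms $h_f$ in the same way as $f$ up to a nonzero scalar. So Proposition~\ref{prop:weights} applies in every system of coordinates. It shows that $h_f$ is semistable when $d\geq n$, and stable when $d>n$ and $f$ is not a direct sum.

If $f=f_1+f_2$ is a direct sum then $h_f=h_{f_1}h_{f_2}$. Giving weight 0 to the variables of $f_1$ and weight 1 to those of $f_2$, we obtain equality in \eqref{eqn:weights}. Hence $h_f$ is not stable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
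The Hessian is an equivariant morphism from the space of nonsingular forms to the semistable locus, and so it descends to the quotients. This is (i).

For (ii), fix any norm $\lVert\cdot\rVert$ on polynomials of degree at most $n(d-2)$. By semistability and homogeneity we have $\lVert h_f\circ g\rVert\gg_f\abs{\det g}^{d-2}$ for all invertible matrices $g$. The body $\Omega$ contains the image of the unit ball under a map $\vec{y}\mapsto\vec{a}+g\vec{y}$ with $\abs{\det g}\gg_n\vol\Omega$. The leading form of the polynomial $h_f(\vec{a}+g\vec{y})$ is $h_f\circ g$, and so $\sup_\Omega\abs{h_f}\gg_{n,d}\lVert h_f\circ g\rVert$.

In (iii) each condition clearly implies the next. The last one implies that $h_f$ is not stable, and then $f$ is a direct sum by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Outline of remaining steps}\label{sec:outline}

Our argument is a quantitative version of the following proof that $h_f\neq 0$. Write $T_k$ for the $k$th derivative of $f$ at $\vec{x}$, viewed as a symmetric $k$-linear form, and put $H=T_2$. Suppose that $H$ has a nonzero kernel $Y$ over the field $\bbC(\vec{x})$.

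\begin{enumerate}[(1)]
\item\label{itm:trick} Differentiating the relation $H(\vec{y},\vec{y}')=0$ gives $T_3(\vec{y},\vec{y}',\,\cdot\,)=0$ for all $\vec{y},\vec{y}'\in Y$.
\item\label{itm:straight} It follows that the derivative of one element of $Y$ in the direction of another belongs to $Y$.
\item\label{itm:iterate} By induction, $T_k(\vec{y},\dotsc,\vec{y},\,\cdot\,)=0$ for all $\vec{y}\in Y$ and $k\geq 2$. For $k=d$ this says that $\nabla f(\vec{y})=\vec{0}$, a contradiction.
\end{enumerate}

Steps \ref{itm:trick} and \ref{itm:straight} express the classical fact that the fibres of a degenerate gradient map are linear, which goes back to Gordan and Noether~\cite{GN}. For cubic forms, step \ref{itm:trick} is the device used by Davenport~\cite[Lemma~3]{Davenport}. Rydin Myerson~\cite[Lemma~5.1]{RM} gave an approximate version of it for real cubic forms, with small eigenvalues in place of a kernel. Our estimate \eqref{eqn:trick} is a non-archimedean counterpart of that lemma.

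We work at a generic point of a box whose sides have lengths $2^{-w_i}$, and we measure each vector in three ways: by its ordinary length, by its length relative to the box, and by the size of its image under $H$. From these we form a quantity which we call the \emph{excess}. If \eqref{eqn:weights} fails, then some vector has excess greater than 1. Let $M$ be the largest excess of any vector. Approximate versions of \ref{itm:trick}--\ref{itm:iterate} produce a linear form which contributes a factor of at most $M^{-(d-1)}$ to the excess of the whole space. The remaining $n-1$ dimensions contribute at most $M^{n-1}$. This is the source of the condition $d\geq n$.

\subsection{Structure of this paper}

We introduce the three norms in \S\ref{sec:norms}, and in \S\ref{sec:volumes} we give the linear algebra which relates them to $h_f$. In \S\ref{sec:differentiating} we carry out steps \ref{itm:trick}--\ref{itm:iterate} and prove \eqref{eqn:weights}. The case of equality is treated in \S\ref{sec:splitting}, and Theorem~\ref{thm:mult} in \S\ref{sec:multiplicities}.

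\subsection{Notation}

We write $\vec{e}_1,\dotsc,\vec{e}_n$ for the standard basis vectors. In \S\S\ref{sec:norms}--\ref{sec:splitting} we fix a vector $\vec{w}\in\bbZ^n$ with $\min_i w_i=0$, and we put $r_i=2^{-w_i}$. From now on $\abs{\cdot}$ denotes the non-archimedean absolute value of Definition~\ref{def:field}, and we use the ultrametric inequality without comment.

\section{Three norms attached to the Hessian matrix}\label{sec:norms}

\begin{definition}\label{def:field}
Let $K=\bbC(t,u_1,\dotsc,u_n)$ be a rational function field, with the absolute value $\abs{a}=2^{-\ord_t a}$. Let $\calO$ be its valuation ring, so that the residue field is $\bbC(\vec{u})$. Put
\[
x_i=t^{w_i}u_i,\qquad
\partial_i=t^{-w_i}\frac{\partial}{\partial u_i},\qquad
\partial_{\vec{\xi}}=\sum_{i=1}^n\xi_i\partial_i\quad(\vec{\xi}\in K^n).
\]
We let $\partial_{\vec{\xi}}$ act on vectors one coordinate at a time. For $k\geq 2$ let $T_k$ be the symmetric $k$-linear form on $K^n$ whose coefficients are the $k$th partial derivatives of $f$ at the point $\vec{x}$, and let $H=T_2$.
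\end{definition}

Every nonzero polynomial $p$ with complex coefficients satisfies
\begin{equation}\label{eqn:gauss}
\abs{p(\vec{x})}=2^{-\ord_{\vec{w}}p}.
\end{equation}
In particular $H$ is nondegenerate, by Theorem~\ref{thm:classical}.

\begin{definition}\label{def:norms}
For $\vec{z}\in K^n$ put
\[
\abs{\vec{z}}_0=\max_i\abs{z_i},\qquad
\abs{\vec{z}}_1=\max_i r_i^{-1}\abs{z_i},\qquad
\abs{\vec{z}}_2=\max_i r_i\abs{H(\vec{z},\vec{e}_i)}.
\]
\end{definition}

Thus $\abs{\vec{z}}_2$ is the least constant such that
\begin{equation}\label{eqn:duality}
\abs{H(\vec{z},\vec{\xi})}\leq\abs{\vec{z}}_2\abs{\vec{\xi}}_1\qquad\text{for all }\vec{\xi}\in K^n.
\end{equation}

\begin{lemma}\label{lem:calculus}
Let $a\in K$, and let $\vec{\xi},\vec{z},\vec{y}_1,\dotsc,\vec{y}_k\in K^n$.
\begin{enumerate}[(i)]
\item\label{itm:contract} We have $\abs{\partial_{\vec{\xi}}a}\leq\abs{\vec{\xi}}_1\abs{a}$, and $\abs{\partial_{\vec{\xi}}\vec{z}}_j\leq\abs{\vec{\xi}}_1\abs{\vec{z}}_j$ for $j=0$ and $j=1$.
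\item\label{itm:leibniz} We have
\begin{multline}\label{eqn:leibniz}
T_{k+1}(\vec{\xi},\vec{y}_1,\dotsc,\vec{y}_k)
=\partial_{\vec{\xi}}\bigl[T_k(\vec{y}_1,\dotsc,\vec{y}_k)\bigr]\\
-\sum_{i=1}^kT_k(\vec{y}_1,\dotsc,\partial_{\vec{\xi}}\vec{y}_i,\dotsc,\vec{y}_k).
\end{multline}
\item\label{itm:nonsingular} We have $\max_i\abs{T_d(\vec{z},\dotsc,\vec{z},\vec{e}_i)}=\abs{\vec{z}}_0^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $\partial/\partial u_i$ kills $t$ and maps $\calO$ to itself. Hence $\abs{\partial_ia}\leq r_i^{-1}\abs{a}$, and \ref{itm:contract} follows. Since $\partial_i[p(\vec{x})]=(\partial p/\partial x_i)(\vec{x})$ for every polynomial $p$, part \ref{itm:leibniz} is the product rule.

The numbers $T_d(\vec{z},\dotsc,\vec{z},\vec{e}_i)$ are the coordinates of $(d-1)!\,\nabla f(\vec{z})$. To prove \ref{itm:nonsingular} we may assume that $\abs{\vec{z}}_0=1$. Then $\vec{z}$ reduces to a nonzero vector over $\bbC(\vec{u})$. By the Nullstellensatz, $\nabla f$ has no nontrivial zero over any extension of $\bbC$. So $\nabla f(\vec{z})\in\calO^n$ has nonzero reduction, as required.
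\end{proof}

\section{Interlude: Norms and volumes}\label{sec:volumes}

Let $W$ be a vector space of dimension $m$ over $K$. By a \emph{norm} on $W$ we mean a function $\nu$ with values in $2^{\bbZ}\cup\{0\}$ such that
\[
\nu(a_1\vec{z}_1+\dotsb+a_m\vec{z}_m)=\max_i\abs{a_i}\nu(\vec{z}_i)
\]
for some basis $\vec{z}_1,\dotsc,\vec{z}_m$ with all $\nu(\vec{z}_i)>0$. Any such basis is called \emph{orthogonal}. Taking unit balls identifies norms with $\calO$-lattices in $W$, and the orthogonal bases of unit vectors are the bases of the lattice.

A norm restricts to a norm on each subspace. It induces the usual operator norm on linear forms. It also induces a norm on $\bigwedge^mW$, for which $\nu(\vec{z}_1\wedge\dotsb\wedge\vec{z}_m)=\prod_i\nu(\vec{z}_i)$ whenever the basis is orthogonal. We denote all of these by the same symbol.

\begin{lemma}\label{lem:lattices}
Let $\nu$ and $\nu'$ be norms on $W$.
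\begin{enumerate}[(i)]
\item\label{itm:hadamard} Every basis satisfies $\nu(\vec{z}_1\wedge\dotsb\wedge\vec{z}_m)\leq\prod_i\nu(\vec{z}_i)$, with equality only if it is orthogonal.
\item\label{itm:common} Some basis is orthogonal for both $\nu$ and $\nu'$. The ratios $\nu(\vec{z}_i)/\nu'(\vec{z}_i)$ are the same for all such bases, up to their order.
\item\label{itm:quotient} Let $\phi$ be a linear form on $W$ with $\phi(\vec{z})=1$, and let $\omega$ generate $\bigwedge^{m-1}\ker\phi$. Then $\nu(\omega\wedge\vec{z})=\nu(\omega)/\nu(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{itm:hadamard}, scale the $\vec{z}_i$ to be unit vectors. Their determinant relative to a basis of the unit ball lies in $\calO$, and it is a unit exactly when they too form a basis of the unit ball. Part \ref{itm:common} is the theorem on elementary divisors over $\calO$.

For \ref{itm:quotient}, note that the unit ball of $\ker\phi$ is a direct summand of the unit ball of $W$. Extend a basis of the first to a basis of the second by a vector $\vec{z}'$. Then $\nu(\phi)=\abs{\phi(\vec{z}')}$ and $\nu(\omega\wedge\vec{z}')=\nu(\omega)$. Since $\omega\wedge\vec{z}'=\phi(\vec{z}')\,\omega\wedge\vec{z}$, the result follows.
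\end{proof}

All three functions in Definition~\ref{def:norms} are norms, the last because $H$ is nondegenerate.

\begin{definition}\label{def:excess}
Let $\omega\neq 0$ be a vector in $K^n$, a linear form on $K^n$, or a generator of the top exterior power of a subspace $W\subset K^n$. Its \emph{excess} is
\[
E(\omega)=\frac{\abs{\omega}_0^{d}}{\abs{\omega}_1^{d-1}\abs{\omega}_2}.
\]
This is unchanged on multiplying $\omega$ by a scalar, so in the last case we may write it as $E(W)$. Let $M$ be the largest value of $E(\vec{z})$ for a nonzero vector $\vec{z}\in K^n$.
\end{definition}

The maximum exists, since the values of $E$ on vectors are powers of 2 and are bounded above.

\begin{corollary}\label{cor:volumes}
The excess has the following properties.
\begin{enumerate}[(i)]
\item\label{itm:total} We have $\log_2E(K^n)=\ord_{\vec{w}}h_f-(d-2)(w_1+\dotsb+w_n)$.
\item\label{itm:subspace} Every subspace $W$ satisfies $E(W)\leq M^{\dim W}$. If $E(K^n)=M^n$, then $K^n$ has a basis which is orthogonal for all three norms and consists of vectors with excess $M$.
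\item\label{itm:hyperplane} Every nonzero linear form $\phi$ satisfies $E(K^n)=E(\ker\phi)/E(\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\omega=\vec{e}_1\wedge\dotsb\wedge\vec{e}_n$ then
\[
\abs{\omega}_0=1,\qquad\abs{\omega}_1=(r_1\dotsm r_n)^{-1},\qquad\abs{\omega}_2=r_1\dotsm r_n\abs{h_f(\vec{x})}.
\]
Together with \eqref{eqn:gauss} this gives \ref{itm:total}.

For \ref{itm:subspace}, choose a basis $\vec{z}_1,\dotsc,\vec{z}_m$ of $W$ which is orthogonal for $\abs{\cdot}_1$ and $\abs{\cdot}_2$. Then
\[
E(W)=\Bigl(\frac{\abs{\vec{z}_1\wedge\dotsb\wedge\vec{z}_m}_0}{\abs{\vec{z}_1}_0\dotsm\abs{\vec{z}_m}_0}\Bigr)^{d}\prod_{i=1}^mE(\vec{z}_i),
\]
and both assertions follow from Lemma~\ref{lem:lattices}\ref{itm:hadamard}. For \ref{itm:hyperplane}, apply Lemma~\ref{lem:lattices}\ref{itm:quotient} to each of the three norms.
\end{proof}

\section{Differentiating in the small directions}\label{sec:differentiating}

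We now replace the kernel in \S\ref{sec:outline} by a lattice of vectors on which $H$ is small. The next lemma says that this lattice cannot contain a long vector unless its image under $H$ contains a large linear form.

\begin{lemma}\label{lem:key}
Let $\tau>0$ and put
\[
\calY=\{\vec{y}\in K^n:\abs{\vec{y}}_1\leq 1,\ \abs{\vec{y}}_2\leq\tau\}.
\]
For every $\vec{z}\in\calY$ there is $\vec{y}\in\calY$ such that the linear form $\phi=H(\vec{y},\,\cdot\,)$ satisfies
\begin{equation}\label{eqn:key}
\abs{\phi}_0\geq\abs{\vec{z}}_0^{d-1}.
\end{equation}
\end{lemma}

Before proving this we draw the consequence that we need.

\begin{corollary}\label{cor:key}
For all $d\geq3$ and $n\geq2$ we have
\begin{equation}\label{eqn:two_bounds}
E(K^n)\leq\min\{M^n,M^{n-d}\}.
\end{equation}
\end{corollary}

\begin{proof}
The bound $M^n$ is contained in Corollary~\ref{cor:volumes}\ref{itm:subspace}. For the other, take a vector $\vec{z}$ with $E(\vec{z})=M$, scaled so that $\abs{\vec{z}}_1=1$. Put $\tau=\abs{\vec{z}}_2$, so that $M=\abs{\vec{z}}_0^d/\tau$. Let $\vec{y}$ and $\phi$ be given by Lemma~\ref{lem:key}.

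By \eqref{eqn:duality} and the symmetry of $H$, every $\vec{\xi}\in K^n$ satisfies both
\[
\abs{\phi(\vec{\xi})}\leq\abs{\vec{y}}_2\abs{\vec{\xi}}_1
\qquad\text{and}\qquad
\abs{\phi(\vec{\xi})}\leq\abs{\vec{y}}_1\abs{\vec{\xi}}_2.
\]
Hence $\abs{\phi}_1\leq\tau$ and $\abs{\phi}_2\leq1$. With \eqref{eqn:key} this gives
\[
E(\phi)\geq\frac{\abs{\vec{z}}_0^{d(d-1)}}{\tau^{d-1}}=M^{d-1}.
\]
Parts \ref{itm:subspace} and \ref{itm:hyperplane} of Corollary~\ref{cor:volumes} now show that $E(K^n)\leq M^{n-1}/M^{d-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\vec{y},\vec{y}'\in\calY$ and let $\abs{\vec{\xi}}_1\leq1$. By \eqref{eqn:leibniz},
\[
T_3(\vec{\xi},\vec{y},\vec{y}')=\partial_{\vec{\xi}}\bigl[H(\vec{y},\vec{y}')\bigr]-H(\partial_{\vec{\xi}}\vec{y},\vec{y}')-H(\vec{y},\partial_{\vec{\xi}}\vec{y}').
\]
Each term on the right has absolute value at most $\tau$, by \eqref{eqn:duality} and Lemma~\ref{lem:calculus}\ref{itm:contract}. Thus
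\begin{equation}\label{eqn:trick}
\abs{T_3(\vec{\xi},\vec{y},\vec{y}')}\leq\tau.
\end{equation}

Next we apply \eqref{eqn:leibniz} with $\vec{y}$ as the direction of differentiation, obtaining
\[
H(\partial_{\vec{y}}\vec{y}',\vec{\xi})=\partial_{\vec{y}}\bigl[H(\vec{y}',\vec{\xi})\bigr]-H(\vec{y}',\partial_{\vec{y}}\vec{\xi})-T_3(\vec{y},\vec{y}',\vec{\xi}).
\]
The first two terms are at most $\tau$ as before, and so is the third by \eqref{eqn:trick} and the symmetry of $T_3$. As $\vec{\xi}$ was arbitrary, we have $\abs{\partial_{\vec{y}}\vec{y}'}_2\leq\tau$. We also have $\abs{\partial_{\vec{y}}\vec{y}'}_1\leq1$, by Lemma~\ref{lem:calculus}\ref{itm:contract}. This proves that
\begin{equation}\label{eqn:closed}
\partial_{\vec{y}}\vec{y}'\in\calY\qquad\text{for all }\vec{y},\vec{y}'\in\calY.
\end{equation}

For $2\leq k\leq d$ let $c_k$ be the largest value of $\abs{T_k(\vec{y}_1,\dotsc,\vec{y}_{k-1},\vec{\eta})}$, where the $\vec{y}_i$ run over $\calY$ and $\vec{\eta}$ runs over $\calO^n$. We claim that $c_{k+1}\leq c_k$ for $k<d$. Let $\vec{y}_0,\dotsc,\vec{y}_{k-1}\in\calY$ and $\vec{\eta}\in\calO^n$, and expand
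\[
T_{k+1}(\vec{y}_0,\vec{y}_1,\dotsc,\vec{y}_{k-1},\vec{\eta})
\]
by \eqref{eqn:leibniz}, differentiating along $\vec{y}_0$. The first term is at most $c_k$, because $\abs{\vec{y}_0}_1\leq1$. In each of the others, either some $\vec{y}_i$ is replaced by $\partial_{\vec{y}_0}\vec{y}_i$, or $\vec{\eta}$ is replaced by $\partial_{\vec{y}_0}\vec{\eta}$. The former lies in $\calY$ by \eqref{eqn:closed}, and the latter lies in $\calO^n$ by Lemma~\ref{lem:calculus}\ref{itm:contract}. So these terms are also at most $c_k$, and the claim follows.

Lemma~\ref{lem:calculus}\ref{itm:nonsingular} shows that $c_d\geq\abs{\vec{z}}_0^{d-1}$. Therefore $c_2\geq\abs{\vec{z}}_0^{d-1}$, which is \eqref{eqn:key}.
\end{proof}

\section{Constructing a splitting of $f$}\label{sec:splitting}

When equality holds in \eqref{eqn:weights}, the three norms will be simultaneously diagonal. We first show that such a basis controls every derivative of $f$.

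\begin{lemma}\label{lem:diagonal}
Let $\vec{z}_1,\dotsc,\vec{z}_n$ be a basis of $\calO^n$ such that $\abs{\vec{z}_i}_1=r_i^{-1}$ and $\abs{\vec{z}_i}_2=r_i^{d-1}$ for each $i$. If $2\leq k\leq d$ and $r_{i_1}\geq r_{i_2}\geq\dotsb\geq r_{i_k}$, then
\begin{equation}\label{eqn:diagonal}
\abs{T_k(\vec{z}_{i_1},\dotsc,\vec{z}_{i_k})}\leq r_{i_2}^{d-k+1}/r_{i_1}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=2$ is \eqref{eqn:duality} with $\vec{z}=\vec{z}_{i_2}$ and $\vec{\xi}=\vec{z}_{i_1}$.

Suppose that \eqref{eqn:diagonal} holds for some $k<d$. Since its right-hand side is at most $r_{i_2}^{d-k}$, we obtain the following statement for every $\rho>0$:
\begin{equation}\label{eqn:all_but_one}
\abs{T_k(\vec{z}_{j_1},\dotsc,\vec{z}_{j_k})}\leq\rho^{d-k}\quad\text{if at most one of the $r_{j_l}$ exceeds $\rho$.}
\end{equation}
Now let $r_{i_1}\geq\dotsb\geq r_{i_{k+1}}$, and expand $T_{k+1}(\vec{z}_{i_1},\dotsc,\vec{z}_{i_{k+1}})$ by \eqref{eqn:leibniz}, differentiating along $\vec{\xi}=\vec{z}_{i_1}$. By Lemma~\ref{lem:calculus}\ref{itm:contract}, the operator $\partial_{\vec{\xi}}$ multiplies absolute values by at most $1/r_{i_1}$. Moreover each $\partial_{\vec{\xi}}\vec{z}_j$ is a linear combination of $\vec{z}_1,\dotsc,\vec{z}_n$ with coefficients of absolute value at most $1/r_{i_1}$. Every $k$-tuple of basis vectors which arises differs from $(\vec{z}_{i_2},\dotsc,\vec{z}_{i_{k+1}})$ in at most one place. So \eqref{eqn:all_but_one} applies with $\rho=r_{i_2}$, and each term is at most $r_{i_2}^{d-k}/r_{i_1}$, as required.
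\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $d\geq n$. Then one of $M^n$ and $M^{n-d}$ is at most 1, and so $E(K^n)\leq1$ by \eqref{eqn:two_bounds}. In view of Corollary~\ref{cor:volumes}\ref{itm:total}, this is \eqref{eqn:weights}.

Suppose now that $d>n$, that $\vec{w}\neq\vec{0}$, and that $E(K^n)=1$. Then \eqref{eqn:two_bounds} forces $M=1$. By Corollary~\ref{cor:volumes}\ref{itm:subspace} there is a basis $\vec{z}_1,\dotsc,\vec{z}_n$, orthogonal for all three norms, with $E(\vec{z}_i)=1$ for each $i$. Scale it so that $\abs{\vec{z}_i}_0=1$, making it a basis of $\calO^n$. The standard basis is also orthogonal for $\abs{\cdot}_0$ and $\abs{\cdot}_1$. So by Lemma~\ref{lem:lattices}\ref{itm:common} we may renumber the $\vec{z}_i$ so that $\abs{\vec{z}_i}_1=r_i^{-1}$. It follows that $\abs{\vec{z}_i}_2=r_i^{d-1}$, and Lemma~\ref{lem:diagonal} applies.

Put $I=\{i:r_i=1\}$ and $J=\{j:r_j<1\}$. Both sets are nonempty. Let $X\subset\bbC^n$ be the span of the $\vec{e}_i$ with $i\in I$, and use a bar to denote reduction modulo $t$. The point $\bar{\vec{x}}$ has coordinates $u_i$ for $i\in I$ and 0 for $i\in J$, so it is a generic point of $X$. The form $\bar{T}_k$ is the $k$th derivative of $f$ at this point.

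If $i\in I$ then $\abs{\vec{z}_i}_1=1$, and so the coordinates of $\bar{\vec{z}}_i$ indexed by $J$ vanish. Hence these vectors $\bar{\vec{z}}_i$ form a basis of $X\otimes\bbC(\vec{u})$. Let $\bar{Y}$ be the complementary subspace spanned by the $\bar{\vec{z}}_j$ with $j\in J$.

Consider a $k$-tuple of indices of which at least $k-1$ belong to $J$. The right-hand side of \eqref{eqn:diagonal} is less than 1 if $k<d$. It is also less than 1 if $k=d$ and the remaining index belongs to $I$. Hence every $\vec{y}\in\bar{Y}$ satisfies
\begin{align}
\bar{T}_k(\vec{y},\dotsc,\vec{y},\,\cdot\,)&=0\qquad(2\leq k\leq d-1),\label{eqn:lower_vanish}\\
\frac{\partial f}{\partial x_i}(\vec{y})&=0\qquad(i\in I).\label{eqn:top_vanish}
\end{align}

The equations \eqref{eqn:top_vanish} define a complex affine variety $S$. It is the inverse image of a linear space of dimension $\#J$ under the finite morphism $\nabla f$, and so $\dim S\leq\#J=\dim\bar{Y}$. Thus $\bar{Y}$ is an irreducible component of $S$ over $\bbC(\vec{u})$. Since $\bbC$ is algebraically closed, all such components are defined over $\bbC$. We conclude that $\bar{Y}=Y\otimes\bbC(\vec{u})$ for some complex subspace $Y$ with $X\oplus Y=\bbC^n$.

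Fix $\vec{y}\in Y$. Then \eqref{eqn:lower_vanish} is a polynomial identity in the $u_i$, and so it holds with any point $\vec{a}\in X$ in place of $\bar{\vec{x}}$. Therefore the terms of degrees $2,\dotsc,d-1$ in the Taylor expansion of $f(\vec{a}+\vec{y})$ about $\vec{a}$ all vanish. So does the term of degree 1, since by Euler's identity $(d-1)\nabla f(\vec{a})\cdot\vec{y}$ is the second derivative of $f$ at $\vec{a}$ evaluated on $(\vec{y},\vec{a})$. It follows that
\[
f(\vec{a}+\vec{y})=f(\vec{a})+f(\vec{y})\qquad\text{for all }\vec{a}\in X,\ \vec{y}\in Y,
\]
and $f$ is a direct sum.
\end{proof}

\section{Multiplicities along a subvariety}\label{sec:multiplicities}

In this section $d\geq3$ and $n\geq2$ are arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $\widehat{Z}\subset\bbC^n$ be the cone over $Z$. We now regard the $x_i$ as indeterminates, and $T_k$ as a form over $\bbC(\vec{x})$. The identity \eqref{eqn:leibniz} remains valid, with $\partial_i=\partial/\partial x_i$. Let $v$ be the discrete valuation on $\bbC(\vec{x})$ given by the order of vanishing at a general point of $\widehat{Z}$, and let $\calO_v$ be its valuation ring. We have
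\begin{equation}\label{eqn:lose_one}
v(\partial_ip)\geq v(p)-1
\end{equation}
for every polynomial $p$, and hence for every rational function $p$ by the quotient rule.

By the theorem on elementary divisors there is a basis $\vec{z}_1,\dotsc,\vec{z}_n$ of $\calO_v^n$ such that the integers $\ell_j=\min_iv(H(\vec{z}_j,\vec{e}_i))$ satisfy
\begin{equation}\label{eqn:smith}
\mult_Zh_f=\ell_1+\dotsb+\ell_n,
\end{equation}
and such that the number of nonzero $\ell_j$ is the corank of $H$ at a general point of $\widehat{Z}$. The restriction of $\nabla f$ to $\widehat{Z}$ is finite, so its differential has rank $\dim\widehat{Z}=n-a$ at a general point. Hence at most $a$ of the $\ell_j$ are nonzero.

It remains to show that $\ell_j\leq d-2$. Put $\vec{z}=\vec{z}_j$ and
\[
\gamma_k=\min_iv\bigl(T_k(\vec{z},\dotsc,\vec{z},\vec{e}_i)\bigr),
\]
so that $\gamma_2=\ell_j$. As in Lemma~\ref{lem:calculus}\ref{itm:nonsingular}, the nonsingularity of $f$ gives $\gamma_d=0$. By \eqref{eqn:leibniz} we have
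\begin{equation}\label{eqn:one_step}
T_{k+1}(\vec{z},\dotsc,\vec{z},\vec{e}_i)=\partial_i\bigl[T_k(\vec{z},\dotsc,\vec{z})\bigr]-kT_k(\vec{z},\dotsc,\vec{z},\partial_i\vec{z}),
\end{equation}
and \eqref{eqn:lose_one} shows that $\gamma_{k+1}\geq\gamma_k-1$. Hence $\gamma_2\leq d-2$, and \eqref{eqn:mult} follows from \eqref{eqn:smith}.
\end{proof}

Finally we justify the remark in \S\ref{sec:main} that \eqref{eqn:weights} holds for all $n$ when $d=3$. This is the argument of Davenport~\cite{Davenport} and Rydin Myerson~\cite{RM} in the language of valuations, and we claim no novelty for it.

Work over $K$, and choose a basis $\vec{z}_j$ of $\calO^n$ as above, so that $\ord_{\vec{w}}h_f=\sum_j\ell_j$. Let $s\geq0$ be an integer, and let $\vec{z}$ be an $\calO$-linear combination of those $\vec{z}_j$ with $\ell_j>s$. If $w_i\leq s$, then \eqref{eqn:one_step} with $k=2$ shows that $\abs{T_3(\vec{z},\vec{z},\vec{e}_i)}<1$. So the reductions of these $\vec{z}_j$ span a linear space on which $\partial f/\partial x_i$ vanishes whenever $w_i\leq s$. By the finiteness of $\nabla f$ we obtain
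\[
\#\{j:\ell_j>s\}\leq\#\{i:w_i>s\},
\]
and summing over $s$ gives \eqref{eqn:weights}.

\end{document}
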